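\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\KM}{\mathsf{KM}}

\title{Regular Separability in B\"uchi VASS via Shared Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baumann, Meyer, and Zetzsche proved that one can decide whether the languages
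of two B\"uchi VASS are separated by some $\omega$-regular language. We give a
short new proof. The languages are inseparable exactly when the Karp-Miller
graph of the product of the two systems has two cycles with the same set of
edges, one that the first system can repeat in an accepting run, and one that
the second system can. If there are no such cycles, the graph yields a
separator by closure properties of regular languages. If there are, a pumping
argument rules out every separator. The condition is checked by linear
programming.
\end{abstract}

\section{Introduction}

A \emph{regular separator} for languages $L_1$ and $L_2$ is a regular language
that includes $L_1$ and avoids $L_2$. It is a finite-state explanation of why
two systems have no behaviour in common. For vector addition systems with
states (VASS) over finite words, the existence of a separator is
decidable~\cite{KeskinMeyer}. Under acceptance by final state, it is even
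equivalent to disjointness~\cite{WSTS}.

\paragraph{Regular separability in B\"uchi VASS.}
Baumann, Meyer, and Zetzsche~\cite{BMZ} studied the question for VASS that read
infinite words under a B\"uchi condition. They found that disjoint languages
can then be inseparable, and their main theorem states that separability is
decidable nonetheless.

Their proof has several layers. Rational transductions turn one input into a
Dyck language. A Karp-Miller construction makes the other input ``pumpable''.
Farkas' Lemma shows that each regular language avoiding the Dyck language is
covered by finitely many ``basic separators''. A second Karp-Miller graph and a
second use of Farkas' Lemma then lead to ``inseparability flowers'', which are
triples of cycles subject to a non-linear constraint. The later
$\mathsf{EXPSPACE}$ algorithm of Baumann, Keskin, Meyer, and
Zetzsche~\cite{BKMZ} looks for these flowers and so builds on that proof. We
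are not aware of any other proof of decidability.

We prove the theorem in full generality without the Dyck language,
pumpability, basic separators, or Farkas' Lemma. We use one Karp-Miller graph
and textbook facts: Dickson's Lemma, Euler's theorem on cycles, the closure
properties of B\"uchi automata, and the decidability of linear programming.

\paragraph{Key ingredients.}
The main simplification is that we never need to know what separators look
like. Suppose each of the two systems presents an alleged accepting run on the
same word. We feed both to the Karp-Miller graph of the product, viewed as a
deterministic automaton. If it gets stuck, one system has been caught
cheating. Otherwise, consider the set of edges taken infinitely often. If the
run of system $i$ is genuine, then by Dickson's Lemma these edges can be
arranged into a cycle that decreases no counter of system $i$. So unless some
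set of edges passes this test for both systems, a finite automaton can always
name a cheater. The words on which the first system has an alleged run that is
never exposed then form a regular separator.

We call a set of edges that passes the test for both systems a \emph{shared
profile}. Its two cycles differ only in how often they use each edge. We show
that this difference can be bridged by pumping a single factor, which no
B\"uchi automaton can prevent.

\paragraph{Related work.}
Profiles, and the use of Dickson's Lemma to assign one to each run, come
from~\cite{BMZ}. There, they constrain the counters of one system, while the
other system is handled by separating hyperplanes. A Karp-Miller graph over the
counters of both systems also appears in~\cite{BMZ}, and our
Lemma~\ref{lem:two-cycles} adapts the way flowers are built there, by
subtracting one cycle from a large multiple of another.

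Taking transitions as letters and projecting a separator back is the
determinization technique of Clemente, Czerwi\'nski, Lasota, and
Paperman~\cite{Parikh}; see~\cite{CZ} for a version with transducers. Over
finite words, separators were obtained from finitely represented invariants of
a product in~\cite{WSTS}. Equality of supports occurs in the
``twin-unboundedness'' that Rojas Collins, K\"ocher, and Zetzsche~\cite{RKZ}
use to separate semilinear sets. Finding cycles with constrained effect by
linear programming is classical~\cite{KS}. What we add is the characterization
by shared profiles and its direct proof.

\section{Preliminaries}\label{sec:prelim}

\paragraph{B\"uchi VASS.}
A \emph{B\"uchi VASS} $\cV=(Q,q_0,T,F)$ of dimension $d$ over $\Sigma$ has a
finite set $Q$ of states, an initial state $q_0$, final states $F\subseteq Q$,
and finitely many transitions $T\subseteq Q\times\Sigma^*\times\Z^d\times Q$.
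A transition $t=(p,w,\bz,q)$ has \emph{label} $\lambda(t)=w$ and \emph{effect}
$\delta(t)=\bz$, and it is \emph{final} if $q\in F$. Along a sequence of
transitions, labels are concatenated and effects are added.

We let \emph{configurations} be elements of $Q\times(\N\cup\{\omega\})^d$,
where $\omega>z$ and $\omega+z=\omega$ for all $z\in\Z$. The transition $t$
above is \emph{enabled} in the configurations $(p,\bmm)$ with
$\bmm+\bz\ge\bzero$, and then we write $(p,\bmm)\xrightarrow{t}(q,\bmm+\bz)$.
This extends to finite sequences; the empty sequence $\varepsilon$ is enabled
everywhere and changes nothing. A sequence $\rho\in T^\omega$ is an
\emph{accepting run} if all its finite prefixes are enabled in the
\emph{initial configuration} $(q_0,\bzero)$, it contains final transitions
infinitely often, and $\lambda(\rho)$ is infinite. The language $L(\cV)$ is the
set of labels of accepting runs. By splitting transitions with fresh non-final
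states, we may assume that each transition reads one letter or $\varepsilon$.

Write $(p,\bmm)\le(q,\bmm')$ if $p=q$ and $\bmm\le\bmm'$ componentwise.
Dickson's Lemma says that every infinite sequence $c_0,c_1,\ldots$ of
configurations has indices $r<s$ with $c_r\le c_s$. Let $c[n]$ be $c$ with
every $\omega$ replaced by $n\in\N$. If $c\xrightarrow{\rho}c'$, then two facts
are immediate from the definitions.
\begin{itemize}
\item[(V1)] If $e\ge c$, then $\rho$ leads from $e$ to a configuration
$\ge c'$.
\item[(V2)] For every $n$ and all sufficiently large $m$, the sequence $\rho$
leads from $c[m]$ to a configuration $\ge c'[n]$.
\end{itemize}

\paragraph{B\"uchi automata.}
A \emph{B\"uchi automaton} is a B\"uchi VASS of dimension $0$, and its language
is called \emph{regular}. As usual, its $\varepsilon$-transitions can be
removed. Regular languages are effectively closed under
complement~\cite{Buchi}. For a morphism $h$, possibly erasing, and a set $K$ of
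infinite words, $h(K)$ denotes the set of \emph{infinite} words $h(w)$ with
$w\in K$. If $K$ is regular, then so is $h(K)$: apply $h$ to the transition
labels.

\paragraph{Cycles.}
A \emph{cycle} in a finite directed multigraph is a non-empty closed path,
which may repeat nodes and edges. Its \emph{support} is the set $\pi$ of edges
it uses, and its \emph{Parikh vector} in $\N^\pi$ counts how often it uses
each. A vector indexed by $\pi$ is \emph{balanced} if, at every node, the
entries of the incoming edges and those of the outgoing edges have the same
sum.

\begin{theorem}[Euler]\label{thm:euler}
Let $\pi$ be a non-empty, weakly connected set of edges. Then $\bx\in\Z^\pi$ is
the Parikh vector of a cycle with support $\pi$ if and only if $\bx$ is
balanced and all its entries are at least $1$. The cycle can be started at any
node incident to $\pi$.
\end{theorem}

\paragraph{Products.}
From now on, fix B\"uchi VASS $\cV_1,\cV_2$ over $\Sigma$, of any dimensions,
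with transition sets $T_1,T_2$. The set of \emph{moves} is
\[
 M=\{(t_1,t_2)\in(T_1\cup\{\varepsilon\})\times(T_2\cup\{\varepsilon\})
     \mid \lambda(t_1)=\lambda(t_2)\}.
\]
Let $h_i\colon M^*\to T_i^*$ be the morphism with $h_i(t_1,t_2)=t_i$. For
$\rho\in M^*$, put $\lambda(\rho)=\lambda(h_1(\rho))=\lambda(h_2(\rho))$ and
$\delta_i(\rho)=\delta(h_i(\rho))$. A \emph{pair} $(c_1,c_2)$ consists of one
configuration of each system. The move $(t_1,t_2)$ is enabled in it if each
$t_i$ is enabled in $c_i$, and it acts componentwise. The order, the notation
$c[n]$, Dickson's Lemma, (V1), and (V2) carry over to pairs. A pair is
\emph{reachable} if some $\rho\in M^*$ leads to it from the pair of initial
configurations.

\begin{observation}\label{obs:merge}
If $\rho_1\in T_1^\omega$ and $\rho_2\in T_2^\omega$ have the same infinite
label, then there is a $\rho\in M^\omega$ with $h_1(\rho)=\rho_1$ and
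$h_2(\rho)=\rho_2$.
\end{observation}

Indeed, combine the $j$th letter-reading transitions of $\rho_1$ and $\rho_2$
into one move, for each $j$. Before this move, list the
$\varepsilon$-transitions that directly precede them, as moves
$(t,\varepsilon)$ and $(\varepsilon,t)$. This does not require $\rho_1$ or
$\rho_2$ to be runs.

\paragraph{Karp-Miller graphs.}
We apply the classical construction of Karp and Miller to the product.
Conventions for it vary, so Appendix~\ref{app:km} includes the short proof of
the form we need.

\begin{lemma}[Karp and Miller~\cite{KarpMiller}]\label{lem:km}
One can compute a finite rooted directed multigraph $\KM$, whose nodes carry
pairs and whose edges carry moves, with the following properties.
\begin{itemize}
\item[\textup{(K1)}] The root carries the pair of initial configurations. A
node with pair $c$ has exactly one outgoing edge for each move enabled in $c$,
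and no others.
\item[\textup{(K2)}] If $c\xrightarrow{t}c'$, then the edge for $t$ ends in a
node whose pair is $c'$ with zero or more entries raised to $\omega$.
\item[\textup{(K3)}] For every node with pair $c$ and every $n\in\N$, some
reachable pair is $\ge c[n]$.
\end{itemize}
\end{lemma}

We apply notation for sequences of moves also to the paths of $\KM$ that carry
them.

\section{Problem, Main Result, and Proof Outline}\label{sec:outline}

We call $L(\cV_1)$ and $L(\cV_2)$ \emph{separable} if some regular
$R\subseteq\Sigma^\omega$ satisfies $L(\cV_1)\subseteq R$ and
$R\cap L(\cV_2)=\emptyset$. Our goal is the main theorem of~\cite{BMZ}.

\begin{theorem}[{\cite[Theorem 3.1]{BMZ}}]\label{thm:main}
Given B\"uchi VASS $\cV_1$ and $\cV_2$, it is decidable whether $L(\cV_1)$ and
$L(\cV_2)$ are separable.
\end{theorem}

\begin{definition}\label{def:profile}
Let $i\in\{1,2\}$. A set $\pi$ of edges of $\KM$ is an \emph{$i$-profile} if
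\begin{itemize}
\item[(a)] some edge in $\pi$ reads a letter,
\item[(b)] some edge in $\pi$ is mapped by $h_i$ to a final transition of
$\cV_i$, and
\item[(c)] $\pi$ is the support of a cycle $\sigma_i$ with
$\delta_i(\sigma_i)\ge\bzero$.
\end{itemize}
A \emph{shared profile} is a set that is both a $1$-profile and a $2$-profile.
The cycles $\sigma_1$ and $\sigma_2$ are allowed to differ.
\end{definition}

\begin{theorem}\label{thm:char}
$L(\cV_1)$ and $L(\cV_2)$ are separable if and only if $\KM$ has no shared
profile.
\end{theorem}

Section~\ref{sec:sep} proves the ``if'' direction, and Section~\ref{sec:insep}
proves the converse. We first deduce decidability and give an example.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\KM$. By Theorem~\ref{thm:char}, it suffices to test, for $i=1,2$ and
each of the finitely many non-empty, weakly connected sets $\pi$ of edges,
whether $\pi$ is an $i$-profile. Conditions (a) and (b) are checked by
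inspection. By Theorem~\ref{thm:euler}, Condition (c) holds if and only if the
linear system
\[
 \bx\text{ is balanced},\qquad \bx(f)\ge 1\ \text{ for all }f\in\pi,\qquad
 \sum_{f\in\pi}\bx(f)\cdot\delta_i(f)\ge\bzero
\]
has an integer solution. A rational solution becomes an integer solution when
multiplied by a common denominator, so linear programming~\cite{Schrijver}
decides this.
\end{proof}

\begin{example}
Let $\cV_1$ and $\cV_2$ have one counter each. Both start by raising it
arbitrarily on an $\varepsilon$-loop and then pass, reading $\varepsilon$, to
their only final state $q$, which has one loop for $a$ and one for $b$. In
$\cV_1$, the letter $a$ adds $1$ and $b$ subtracts $2$. In $\cV_2$, the roles
of the letters are exchanged. The languages are disjoint, since every letter
lowers the sum of the two counters.

The graph $\KM$ from Appendix~\ref{app:km} has a node with pair
$((q,\omega),(q,\omega))$ and with loops for $a$ and $b$. These two loops form
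a shared profile, as shown by the cycles reading $aab$ and $abb$. So the
languages are inseparable. Concretely, let $n=s!$. An automaton with $s$ states
that accepts $(a^{2n}b^{n})^\omega\in L(\cV_1)$ also accepts
$(a^{2n}b^{4n})^\omega\in L(\cV_2)$. We will see that every inseparable
instance contains a pattern of this kind.
\end{example}

\section{Constructing Separators}\label{sec:sep}

By (K1), every $\rho\in M^\omega$ determines a \emph{walk} in $\KM$: start at
the root and follow the moves of $\rho$ for as long as possible. We say that
$\rho$ \emph{blames} $\cV_i$ if one of the following holds.
\begin{itemize}
\item[(B1)] The walk gets stuck at a node with pair $(c_1,c_2)$, the next move
is $(t_1,t_2)$, and $t_i$ is not enabled in $c_i$.
\item[(B2)] The walk is infinite, and the set of edges it takes infinitely
often is not an $i$-profile.
\end{itemize}
The set $B_i\subseteq M^\omega$ of sequences that blame $\cV_i$ is regular. A
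B\"uchi automaton for it simulates the walk and enters an accepting sink in
case (B1). For (B2), it guesses a non-empty set of edges that is not an
$i$-profile, and a point after which only these edges occur. It then waits for
each of them in turn, visiting a final state after every full round.

\begin{lemma}\label{lem:blame}
Let $\rho\in M^\omega$. If $h_i(\rho)$ is an accepting run of $\cV_i$, then
$\rho\notin B_i$.
\end{lemma}
\begin{proof}
Let $e_j$ be the configuration that the run $h_i(\rho)$ has reached after the
first $j$ moves of $\rho$. It has no $\omega$-entries. By induction on $j$,
using (V1) and (K2), the $i$th component of the pair visited by the walk after
$j$ moves is $\ge e_j$. So the $i$th component of the next move is always
enabled there, and (B1) fails.

Suppose the walk is infinite, and let $\pi$ be the set of edges it takes
infinitely often. As $h_i(\rho)$ is accepting, $\pi$ satisfies (a) and (b) of
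Definition~\ref{def:profile}. Choose times $j_0<j_1<\cdots$ at which the walk
is in one and the same node, such that between any two of them it uses exactly
the edges in $\pi$. Dickson's Lemma gives $r<s$ with $e_{j_r}\le e_{j_s}$. The
part of the walk from time $j_r$ to time $j_s$ is a cycle as required by (c).
Thus $\pi$ is an $i$-profile, and (B2) fails.
\end{proof}

\begin{proposition}\label{prop:sep}
If $\KM$ has no shared profile, then
\[
 R=\lambda\bigl(T_1^\omega\setminus h_1(B_1)\bigr)
\]
is a regular language with $L(\cV_1)\subseteq R$ and
$R\cap L(\cV_2)=\emptyset$.
\end{proposition}
\begin{proof}
The language $R$ is regular by closure under morphisms and complement. By
Lemma~\ref{lem:blame}, no accepting run of $\cV_1$ lies in $h_1(B_1)$. Hence
$L(\cV_1)\subseteq R$.

Next, $B_1\cup B_2=M^\omega$. Indeed, if a walk gets stuck, then by (K1) some
component of the next move is not enabled. If it is infinite, then the edges it
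takes infinitely often fail to be an $i$-profile for some $i$, because no
profile is shared.

Now suppose $w\in R\cap L(\cV_2)$. Then $w=\lambda(\rho_1)=\lambda(\rho_2)$ for
some $\rho_1\in T_1^\omega\setminus h_1(B_1)$ and some accepting run $\rho_2$
of $\cV_2$. Observation~\ref{obs:merge} yields a $\rho\in M^\omega$ with
$h_1(\rho)=\rho_1$ and $h_2(\rho)=\rho_2$. We have $\rho\notin B_1$ by the
choice of $\rho_1$, and $\rho\notin B_2$ by Lemma~\ref{lem:blame}. This is a
contradiction.
\end{proof}

\section{Disproving Separability}\label{sec:insep}

We first express the two cycles of a shared profile, up to order and scaling,
in terms of two common building blocks.

\begin{lemma}\label{lem:two-cycles}
Let $\pi$ be a shared profile. There are $k\ge2$ and cycles $\alpha,\beta$ with
support $\pi$, starting at the same node, such that
$\delta_1(\alpha^k\beta)\ge\bzero$ and $\delta_2(\alpha\beta^k)\ge\bzero$.
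\end{lemma}
\begin{proof}
Let $\bx_1,\bx_2\in\N^\pi$ be the Parikh vectors of the cycles
$\sigma_1,\sigma_2$ from Definition~\ref{def:profile}. Both are balanced and
have all entries $\ge1$. Choose an integer $k$ larger than all these entries.
Then $k\bx_1-\bx_2$ and $k\bx_2-\bx_1$ are also balanced and have all entries
$\ge1$. By Theorem~\ref{thm:euler}, they are the Parikh vectors of cycles
$\alpha$ and $\beta$, respectively, that have support $\pi$ and start at the
same node. The Parikh vector of $\alpha^k\beta$ is $(k^2-1)\bx_1$, and that of
$\alpha\beta^k$ is $(k^2-1)\bx_2$. The claim follows, since effects depend
linearly on Parikh vectors.
\end{proof}

\begin{proposition}\label{prop:insep}
If $\KM$ has a shared profile, then every regular language that includes
$L(\cV_1)$ intersects $L(\cV_2)$.
\end{proposition}
\begin{proof}
Let $\cA$ be a B\"uchi automaton with $s$ states, without
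$\varepsilon$-transitions, such that $L(\cV_1)\subseteq L(\cA)$. Put $n=s!$,
take $k,\alpha,\beta$ from Lemma~\ref{lem:two-cycles}, and consider the cycles
\[
 \gamma_1=\alpha^{kn}\beta^{n}
 \qquad\text{and}\qquad
 \gamma_2=\alpha^{kn}\beta^{k^2n}.
\]
They satisfy $\delta_1(\gamma_1)=n\cdot\delta_1(\alpha^k\beta)\ge\bzero$ and
$\delta_2(\gamma_2)=kn\cdot\delta_2(\alpha\beta^k)\ge\bzero$.

We turn these cycles into runs. Let $c$ be the pair at their starting node. By
(K2), the set of $\omega$-entries can only grow along a path. So no edge on a
cycle raises an entry, and $c\xrightarrow{\gamma_i}c$ for $i=1,2$. By (V2),
both $\gamma_1$ and $\gamma_2$ are enabled in $c[m]$ for some $m$. By (K3),
some $\rho\in M^*$ leads from the initial pair to a pair $(e_1,e_2)\ge c[m]$.
By (V1), the sequence $h_i(\gamma_i)$ is enabled in $e_i$. It returns to the
state of $e_i$ with a non-negative effect, so it can be repeated forever. By
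(a) and (b) of Definition~\ref{def:profile}, $h_i(\rho)h_i(\gamma_i)^\omega$ is
then an accepting run of $\cV_i$. With $u=\lambda(\rho)$, $v=\lambda(\alpha)$,
and $w=\lambda(\beta)$, we obtain
\[
 u\,(v^{kn}w^{n})^\omega\in L(\cV_1)
 \qquad\text{and}\qquad
 u\,(v^{kn}w^{k^2n})^\omega\in L(\cV_2).
\]

Take an accepting run of $\cA$ on the first word. Since $n\ge s$, within each
displayed factor $w^n$ this run traverses a cycle that reads $w^j$ for some
$1\le j\le s$. As $j$ divides $n$, we can insert $(k^2-1)n/j$ further copies of
that cycle. Doing so in every such factor gives an accepting run of $\cA$ on
the second word. Hence $L(\cA)\cap L(\cV_2)\ne\emptyset$.
\end{proof}

Propositions~\ref{prop:sep} and~\ref{prop:insep} together prove
Theorem~\ref{thm:char}, which completes the proof of Theorem~\ref{thm:main}.

\paragraph{Effectiveness and complexity.}
All steps in Section~\ref{sec:sep} are effective, so we can compute a separator
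whenever one exists. Like the decision procedure of~\cite{BMZ}, ours builds a
Karp-Miller graph and has no primitive recursive time bound. The exact
complexity is the subject of separate theorems, which we do not reprove: the
problem is $\mathsf{PSPACE}$-complete in dimension one~\cite{BMZ} and
$\mathsf{EXPSPACE}$-complete in general~\cite{BKMZ}.

\appendix
\section{Proof Details for Karp-Miller Graphs}\label{app:km}

We recall the standard proof of Lemma~\ref{lem:km}.

\paragraph{Construction.}
We grow a tree with back edges, starting from a root that carries the initial
pair. Each node $\nu$, say with pair $c$, is expanded once. For every move $t$
with $c\xrightarrow{t}c'$, look for an ancestor $\mu$ of $\nu$ in the tree,
possibly $\nu$ itself, whose pair $b$ satisfies $b\le c'$ and has $\omega$ in
the same entries as $c'$. If there are several, pick any. Then draw an edge
carrying $t$ from $\nu$
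\begin{enumerate}
\item to a new child with pair $c'$, if there is no such ancestor;
\item back to $\mu$, if $b=c'$;
\item to a new child with pair $c''$, if $b\ne c'$, where $c''$ is obtained
from $c'$ by raising to $\omega$ all entries in which $c'$ exceeds $b$.
\end{enumerate}
Properties (K1) and (K2) hold by construction.

\paragraph{Termination.}
The tree is finitely branching, so if it were infinite, it would have an
infinite branch. From some point on, all pairs on this branch have the same
$\omega$-entries. Case~3 creates a new $\omega$-entry, so all later nodes arise
from Case~1. By Dickson's Lemma, one of these nodes has a pair that is $\ge$
the pair of an earlier one. This contradicts the condition of Case~1.

\paragraph{Property (K3).}
Call a pair $c$ \emph{coverable} if for every $n$ some reachable pair is
$\ge c[n]$. By (V1) and (V2), if $c$ is coverable and $c\xrightarrow{\rho}c'$,
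then $c'$ is coverable. We show by induction on the depth that every node
carries a coverable pair. This is clear for the root, and it follows from the
preceding remark in Case~1.

In Case~3, no entry is raised on the tree path from $\mu$ to $\nu$, because $b$
and $c'$ have the same $\omega$-entries. So the moves of this path, followed by
$t$, form a sequence $\tau$ with $b\xrightarrow{\tau}c'\ge b$. By (V1), for
every $n$ there is a pair $b_n$ with $b\xrightarrow{\tau^n}b_n$, and $b_n$ is
coverable since $b$ is. Each copy of $\tau$ adds at least $1$ to the entries
raised in Case~3 and leaves the other finite entries unchanged. Hence
$b_n[n]\ge c''[n]$ for every $n$, and $c''$ is coverable.\qed

\end{document}
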